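\documentclass[a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Hc}{\mathrm{H}_{\mathrm{c}}}
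\newcommand{\Cl}{\mathrm{Cl}_F^+(p^\infty)}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\phip}{\varphi_{p\text{-fin}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A short construction of $p$-adic $L$-functions for $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrera Salazar and Williams attached a $p$-adic $L$-function to every small slope
cohomological cuspidal eigenform for $\GL_2$ over a number field. We give a short proof of
their theorem, for the same fields, weights, levels, primes and slopes. The distribution is an
integral over a single cycle, and its interpolation property comes from applying one Hecke
operator under the integral sign. The control theorem is reduced to the Riesz decomposition of
a compact operator and an estimate on monomials. The Gamma factors at the complex places are
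obtained from Stokes' theorem.
\end{abstract}

\section*{Introduction}

The critical values of a complex $L$-function are expected to satisfy congruences strong enough
to make them the values of one $p$-adic distribution. This distribution, the $p$-adic
$L$-function, forms the analytic side of the main conjectures of Iwasawa theory. For classical
modular forms it has been known since the 1970s (see \cite{MTT}), and Pollack and Stevens
\cite{PS} showed how to read it off from an overconvergent modular symbol. Their method was
carried over to Hilbert modular forms by Barrera Salazar \cite{Bar}, to Bianchi modular forms by
Williams \cite{Wil17}, and to all number fields by these two authors together \cite{BW}.

Over $\Q$ the argument is brief, but the proof in \cite{BW} is not. It uses a tower of
Dimitrov's automorphic cycles \cite{Dim}, one for each conductor, and three kinds of evaluation
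map. These must be compared with each other, along the tower, and under changes of class group
representatives. The control theorem rests on Urban's slope decompositions and on the theta
operators of his BGG resolution \cite{Urb}. The link with $L$-values is a long calculation,
sketched in \cite{BW} and carried out in \cite{Wil16}. The later accounts over general number
fields that we know of \cite{BW21,Wil23} keep the tower. Our aim is to give a complete proof that
needs none of this apparatus.

\subsection*{Summary of the results}

Let $\Phi$ be a cohomological cuspidal eigenform over a number field $F$, of level divisible by
$p$, with Hecke eigenvalues $\alpha_I$. We prove the following; the notation is fixed in Sections
\ref{sec:notation} and \ref{sec:symbols}, and the full statement is Theorem \ref{thm:main}.

\begin{thmintro}
If $\Phi$ has small slope, then its modular symbol has a unique overconvergent eigenlift $\Psi$.
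There is a canonical distribution $\mu_\Psi$ on $\Cl$ attached to $\Psi$, and for each critical
Hecke character $\varphi$ of conductor $\ff\mid p^\infty$,
\[
\mu_\Psi(\phip)=\frac{\mathcal{G}(\varphi)}{\alpha_\ff}
\prod_{\fp\mid p,\ \fp\nmid\ff}\Big(1-\frac{1}{\alpha_\fp\varphi(\fp)}\Big)\cdot
\frac{\Lambda(\Phi,\varphi)}{\Omega^{\varepsilon_\varphi}} .
\]
\end{thmintro}

This is the main theorem of \cite{BW}, and we reprove their control theorem on the way. The
explicit factor printed there contains two further terms, a sign and a term depending on
uniformisers, which we believe to be slips of normalisation. Section \ref{sec:compare} gives the
exact comparison.

There are three simplifications.
\begin{itemize}
\item We define $\mu_\Psi$ on the cycle of level one. A single operator $U_\fm$ turns $\phip$
into polynomials (Proposition \ref{prop:interp}), whether or not $\varphi$ is ramified. There is
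no tower, and there are no choices whose effect has to be tracked.
\item The kernel of specialisation on rigid analytic distributions has a filtration with one step
for each $\fp\mid p$, on which $U_\fp$ has norm less than $|\alpha_\fp|$. A geometric series then
takes the place of the theta operators (Theorem \ref{thm:control}).
\item The Eichler--Shimura form is closed, and this forces a first order recurrence on its
archimedean integrals (Lemma \ref{lem:infinity}). Its coefficients are never computed, nor is any
Bessel integral.
\end{itemize}

Several of the ideas are borrowed. The definition of $\mu_\Psi$ is the period map that Bergdall
and Hansen \cite{BH} introduced for totally real fields, written here on cochains; see \cite{BDJ}
for another approach over those fields. The use of $U_\fm$ imitates the argument over $\Q$ in
\cite{MTT,PS}. The finite complexes and the norm estimate go back to Stevens, Ash--Stevens and
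Urban \cite{AS,Urb}, and lifting one prime at a time appears in \cite{Wil17}. The unfolding in
Section \ref{sec:cycle} is that of Hecke and Jacquet--Langlands \cite{JL}. The conclusion of Lemma
\ref{lem:infinity} is known from Hida's explicit calculation \cite{Hid}; we know of no reference
for the proof given here.

The substantial results that we quote are the basic theory of cusp forms and their
Eichler--Shimura classes (Theorem \ref{thm:ES}), the Borel--Serre compactification and the Riesz
decomposition. We use no result of \cite{BW}, and we assume no control theorem and no relation
between cohomology and $L$-values.

\subsection*{Structure of the paper}

Sections \ref{sec:notation} to \ref{sec:cycle} are classical, and end with an integral formula for
the critical values. Section \ref{sec:control} proves the control theorem. The distribution is
built and evaluated in Section \ref{sec:dist}, and the pieces are put together in Section
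\ref{sec:main}. Section \ref{sec:compare} is not needed for the proof.

\section{Notation, Hecke characters and $L$-functions}\label{sec:notation}

\subsection{Notation}

Fix a prime $p$ and embeddings of $\overline\Q$ in $\C$ and $\overline\Q_p$, and let
$\ord_p(p)=1$. Let $F$ have $r_1$ real and $r_2$ complex places, taken in a fixed order, and put
$q=r_1+r_2$. Write $\A=F_\infty\times\A_f$ for its adeles, $F_p=F\otimes\Q_p$ and
$\cO_p=\cO_F\otimes\Z_p$. Let $F_\infty^+$ be the identity component of $F_\infty^\times$, let
$F_\infty^1$ be the maximal compact subgroup of $F_\infty^+$, and put
$F_+^\times=F^\times\cap F_\infty^+$.

Let $\Sigma$ be the set of embeddings $F\to\overline\Q$. We write $\sigma\sim\fp$ if $\sigma$
induces the prime $\fp\mid p$, and $e_\fp$ for the ramification index of $\fp$. For
$\mathbf r\in\Z^\Sigma$ and $x$ in $F^\times$, $F_p^\times$ or $F_\infty^\times$, put
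$x^{\mathbf r}=\prod_\sigma\sigma(x)^{r_\sigma}$. A choice of uniformisers gives a finite idele
$\pi_I$ generating each ideal $I$; let $d$ be the one that generates the different. Let $\psi$ be
the character of $\A/F$ equal to $e^{2\pi i\,\mathrm{Tr}}$ on $F_\infty$.

Put $G=\GL_2$, $t(x)=\mat x001$ and $n(z)=\mat 1z01$. Fix an ideal $\fn$ divisible by $p$, and let
$K\subset G(\widehat\cO_F)$ consist of the matrices with bottom row $(0,1)$ modulo $\fn$. With
$Z_\infty$ the centre of $G(F_\infty)$, put
\[
\cY=G(\A)/\big(\mathrm{SO}(2)^{r_1}\times\mathrm{SU}(2)^{r_2}\big)Z_\infty,
\qquad Y=G(F)\backslash\cY/K .
\]

Fix a weight $(\kk,\vv)\in\Z^\Sigma\times\Z^\Sigma$, where $\kk\ge0$ is invariant under complex
conjugation and $k_\sigma+2v_\sigma$ is independent of $\sigma$. For a field $R$ containing the
normal closure of $F$, let $V(R)$ be the space of polynomials in $Z=(Z_\sigma)$ of degree at most
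$k_\sigma$ in $Z_\sigma$. Matrices act on the right by
\begin{equation}\label{eq:action}
(P|\gamma)(Z)=\det(\gamma)^{\vv}(CZ+D)^{\kk}\,P\Big(\frac{AZ+B}{CZ+D}\Big),
\qquad\gamma=\mat ABCD,
\end{equation}
and on the left of the dual $V^*(R)$ by $(\gamma\mu)(P)=\mu(P|\gamma)$. (The actions in \cite{BW}
are on the opposite sides; exchanging $A$ and $D$ gives their formula.)

\subsection{Hecke characters and $L$-functions}

Call a Hecke character $\varphi$ \emph{critical} if its conductor $\ff$ divides $p^\infty$ and
$\varphi(x)=x^{\jj+\vv}$ on $F_\infty^+$ for some $0\le\jj\le\kk$. The character
$\varphi^\flat(x)=\varphi(x)x_\infty^{-\jj-\vv}$ of $\A^\times/F_\infty^+$ then takes values in a
number field. Let $\varepsilon_\varphi$ be its restriction to
$\{\pm1\}^{r_1}\subset F_\infty^\times$, and put
\[
\phip(x)=\varphi^\flat(x)\,x_p^{\jj+\vv}.
\]
This is a $p$-adic character of $\Cl$, the quotient of $\A^\times$ by the closure of
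$F^\times F_\infty^+\prod_{\mathfrak q\nmid p}\cO_{\mathfrak q}^\times$. We write $\varphi_p$ for
the restriction of $\varphi$ to $F_p^\times$. For an integral ideal $I$, put
$\varphi(I)=\varphi(\pi_I)$ if $I$ is prime to $\ff$, and $\varphi(I)=0$ otherwise. Define Gauss
sums
\[
\tau(\varphi)=\varphi(d)^{-1}\prod_{\fp\mid\ff}\ \sum_{a\in(\cO_\fp/\ff)^\times}
\varphi_\fp(a)\,\psi_\fp\Big(\frac{a}{\pi_\ff d}\Big),
\qquad\mathcal G(\varphi)=\varphi(\pi_\ff)^{-1}\tau(\varphi).
\]
The first is the one in \cite{BW}. The second does not depend on the uniformisers.

Throughout, $\Phi$ is a cuspidal eigenform of weight $(\kk,\vv)$ and level $K$, holomorphic at the
real places, and $\alpha_I$ is its $T_I$-eigenvalue. As $p\mid\fn$, we have
$\alpha_{I\fp}=\alpha_I\alpha_\fp$ for all $I$ and all $\fp\mid p$. The series
$L(\Phi,\varphi,s)=\sum_I\alpha_I\varphi(I)N(I)^{-s}$ continues to an entire function \cite{JL},
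and we set
\[
\Lambda(\Phi,\varphi)=\Gamma_\jj\cdot L(\Phi,\varphi,1),\qquad
\Gamma_\jj=\prod_{\sigma\in\Sigma}\frac{j_\sigma!}{(-2\pi i)^{j_\sigma+1}} .
\]

\section{Classical modular symbols}\label{sec:symbols}

\subsection{Cochains and Hecke operators}

Let $\Delta$ be the monoid of matrices $\mat ABCD\in M_2(\cO_p)\cap G(F_p)$ with $C\in p\cO_p$ and
$D\in\cO_p^\times$. It contains $K_p$. Let $L/\Q_p$ be a finite extension containing the normal
closure of $F$, and let $M$ be a left $L[\Delta]$-module. The compactly supported cohomology
$\Hc^\bullet(M)$ of $Y$ is computed by the $M$-valued functions $c$ on singular simplices $g$ of
$\cY$ that satisfy
\[
c(\gamma gu)=u_p^{-1}c(g)\qquad(\gamma\in G(F),\ u\in K)
\]
and have compact support in $Y$. Call $K$ \emph{small} if $K\cap F^\times$ consists of units of
norm $1$ and $K/(K\cap F^\times)$ acts freely on $G(F)\backslash\cY$. Shrinking $K$ away from $p$
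gives a small normal subgroup $K'$, and the cochains and cohomology at level $K$ are the
$K/K'$-invariants of those at level $K'$.

For $\fm\mid p^\infty$, the double coset $Kt(\pi_\fm)K$ gives the operator
\begin{equation}\label{eq:U}
(U_\fm c)(g)=\sum_{a\in\cO_p/\fm}\delta_a\,c(g\delta_a),
\qquad\delta_a=\mat{\pi_\fm}a01\in\Delta .
\end{equation}
It is multiplicative in $\fm$ and independent of the uniformisers.

The finite adelic component of a simplex is constant. So for $M=V^*(L)$ we may replace $c$ by
\begin{equation}\label{eq:rational}
b(g)=g_p\,c(g),\qquad\text{which satisfies}\qquad b(\gamma gu)=\gamma\,b(g),
\end{equation}
and $U_\fm$ becomes the usual operator $b\mapsto\sum_ab(\,\cdot\,\delta_a)$. Cochains of this second
kind make sense over any field $R$ as above. They define $\Hc^\bullet(V^*(R))$, compatibly with
extension of $R$. An element $\iota\in\{\pm1\}^{r_1}$ acts on cochains through right translation by
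$t(\iota)$, and commutes with the Hecke operators.

\subsection{The Eichler--Shimura class}

The component $\mathcal H$ of the identity in $\cY$ is a product of upper half-planes and upper
half-spaces. At the place $w$ we give the point $n(z)t(y)$ the coordinates
$(z,y)\in F_w\times\R_{>0}$. Let $\cK_m$ be the modified Bessel function of the second kind. We
need to know only that it is positive, decays exponentially at infinity, and is
$O(y^{-|m|-\epsilon})$ at $0$ for each $\epsilon>0$.

\begin{thm}[see {\cite[\S\S2, 3, 6, 8]{Hid}}, \cite{Har}, \cite{Bor}]\label{thm:ES}
To $\Phi$ is attached a closed, rapidly decreasing, $K$-invariant $V^*(\C)$-valued $q$-form
$\omega$ on $\cY$, with $\gamma^*\omega=\gamma\omega$ for $\gamma\in G(F)$ and with the same Hecke
eigenvalues as $\Phi$. It has the following properties.
\begin{itemize}
\item[(i)] Up to the differential of a rapidly decreasing form, $\omega$ has compact support in
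$Y$, and it defines a class $[\omega]\in\Hc^q(V^*(\C))$. For each character $\varepsilon$ of
$\{\pm1\}^{r_1}$, the $\varepsilon$-component $[\omega]^\varepsilon$ is a multiple of a class
defined over a number field.
\item[(ii)] For $g\in G(\A_f)$, the restriction of $\omega$ to $\mathcal H\times\{g\}$ has a Fourier
expansion
\begin{equation}\label{eq:fourier}
\omega_g(P)=\sum_{\xi\in F_+^\times}W\big(t(\xi_f)g\big)\;t(\xi)^*\eta\big(P|t(\xi)^{-1}\big),
\qquad P\in V(\C).
\end{equation}
Here $W$ is a function on $G(\A_f)/K$ with $W(n(z)g)=\psi(z)W(g)$, and $W(t(\pi_I/d))$ equals
$\alpha_I/N(I)$ if $I$ is integral and $0$ if not.
\item[(iii)] The form $\eta$ on $\mathcal H$ is a product
$\eta(\prod_wP_w)=\bigwedge_w\eta_w(P_w)$ of non-zero closed $1$-forms. If $w$ is real, then
$\eta_w$ is a constant multiple of $P\mapsto e^{2\pi i\zeta}P(\zeta)\,d\zeta$, where $\zeta=z+iy$.
If $w$ is complex, with variables $Z$ and $Z'$, then the value of $\eta_w$ at the point $(z,y)$ on
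the polynomial $(Z-z)^j(Z'-\bar z)^{j'}$ is
\begin{equation}\label{eq:shape}
e^{2\pi i(z+\bar z)}\,y^{j+j'+1}\Big(\beta_-\cK_{j-j'-1}(4\pi y)\,dz
+\beta_0\cK_{j-j'}(4\pi y)\,dy+\beta_+\cK_{j-j'+1}(4\pi y)\,d\bar z\Big),
\end{equation}
for some constants $\beta_-,\beta_0,\beta_+$ depending on $(j,j')$.
\end{itemize}
\end{thm}

Parts (ii) and (iii) are the Fourier expansion of $\Phi$, written in terms of $\omega$. To recognise
\eqref{eq:shape}, recall that the component of the Whittaker function of weight $m$ under the circle
$\{t(u):|u|=1\}$ is a multiple of $\psi_w(z)y^{2-2v_w}\cK_m(4\pi y)$. The form $\eta_w$ is obtained by
pairing these components with the coframe $dz/y$, $dy/y$, $d\bar z/y$ and with
$P|n(z)t(y)=y^{2v_w+j+j'}Z^jZ'^{j'}$. The pairing is equivariant for the circle, which determines $m$
in each term.

\begin{lem}\label{lem:infinity}
There is a constant $\kappa\ne0$ such that, for all $0\le\jj\le\kk$, the integral of $\eta(Z^\jj)$
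over the axis $\{z=0\}=\R_{>0}^q$ is $\kappa\,\Gamma_\jj$.
\end{lem}

\begin{proof}
We work one place at a time. At a real place,
$\int_0^{i\infty}e^{2\pi i\zeta}\zeta^jd\zeta=j!/(-2\pi i)^{j+1}$.

At a complex place write $\eta_w=A\,dz+B\,dy+A'd\bar z$, and let
$\cI(j,j')=\int_0^\infty B(Z^jZ'^{j'})\,dy$, taken along $z=0$. By \eqref{eq:shape} this converges,
and
\[
B(P)(z,y)=e^{2\pi i(z+\bar z)}\,B\big(P(Z+z,Z'+\bar z)\big)(0,y).
\]
As $\eta_w$ is closed, along $z=0$ we therefore have
\[
\partial_yA(P)=\partial_zB(P)=B(2\pi iP+\partial_ZP).
\]
Take $P=Z^jZ'^{j'}$ with $j\ge1$. Then $j+j'+1>|j-j'-1|$, so $A(P)$ tends to $0$ at both ends of the
axis. Integrating gives $2\pi i\,\cI(j,j')+j\,\cI(j-1,j')=0$. The same argument applies to $j'$, and so
\[
\cI(j,j')=j!\,j'!\,(-2\pi i)^{-j-j'}\,\cI(0,0).
\]
Suppose that $\cI(0,0)=0$. Then every $\beta_0$ vanishes, since $\cK_m>0$, and so $B=0$. Now $A$ and
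$A'$ are independent of $y$ and decay as $y\to\infty$. Thus $\eta_w=0$, a contradiction.
\end{proof}

\begin{defn}\label{def:theta}
Rescale $\omega$ and $\eta$ so that $\kappa=1$. Choose \emph{periods}
$\Omega^\varepsilon\in\C^\times$ such that each $[\omega]^\varepsilon/\Omega^\varepsilon$ is defined
over a number field. The \emph{modular symbol} of $\Phi$ is
$\theta=\sum_\varepsilon[\omega]^\varepsilon/\Omega^\varepsilon$. Enlarging $L$, we also regard
$\theta$ as an element of $\Hc^q(V^*(L))$.
\end{defn}

Another scaling of $\omega$ would give the same $\theta$, with the periods multiplied by a constant.

\section{The automorphic cycle and $L$-values}\label{sec:cycle}

Put $\cX=\A^\times/F_\infty^1$ and $X=F^\times\backslash\cX/\widehat\cO_F^\times$. Then $X$ is a
$q$-manifold, which we orient by the translation invariant form $\bigwedge_wd\log|x_w|$. The group
$F^\times$ acts on $\cX/\widehat\cO_F^\times$ with a finite kernel, of order $\nu$ say, and otherwise
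freely. We write $\int_X$ for $\nu^{-1}$ times the usual integral of a compactly supported
$q$-cocycle, or of a $q$-form, on $X$. The map $t:\cX\to\cY$ induces a map $X\to Y$. This is proper,
because the norm $X\to\R_{>0}$ is proper and $t(x)$ tends to the cusps as $|x|$ tends to $0$ or
$\infty$.

\begin{defn}\label{def:ev}
Let $\varphi$ be critical, and put $\fm=\ff\prod_{\fp\mid p,\,\fp\nmid\ff}\fp$. For a field $R$
containing the normal closure of $F$ and the values of $\varphi^\flat$, define
$\Ev_\varphi:\Hc^q(V^*(R))\to R$ by
\[
\Ev_\varphi([b])=\int_X\ \varphi^\flat(x)\sum_{a\in(\cO_p/\fm)^\times}\varphi_p(a)\;
b\big(t(x)\delta_a\big)(Z^\jj),
\]
where the integrand is a function of the simplex $x$ of $\cX$.
\end{defn}

The integrand is a cocycle on $X$. Indeed, multiplying $x$ by $\xi\in F^\times$ multiplies
$\varphi^\flat(x)$ by $\xi^{-\jj-\vv}$ and the sum by $\xi^{\jj+\vv}$. Multiplying $x$ by
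$u\in\widehat\cO_F^\times$ multiplies them by $\varphi_p(u_p)$ and its inverse, since
$t(u)\delta_a=\delta_{u_pa}t(u)$.

\begin{thm}\label{thm:integral}
We have
\[
\Ev_\varphi(\theta)=\mathcal G(\varphi)\prod_{\fp\mid p,\ \fp\nmid\ff}
\big(\alpha_\fp-\varphi(\fp)^{-1}\big)\cdot\frac{\Lambda(\Phi,\varphi)}{\Omega^{\varepsilon_\varphi}} .
\]
\end{thm}

\begin{proof}
The substitution $x\mapsto x\iota$ shows that
$\Ev_\varphi\circ\iota=\varepsilon_\varphi(\iota)\Ev_\varphi$. Hence
$\Ev_\varphi(\theta)=\Ev_\varphi([\omega])/\Omega^{\varepsilon_\varphi}$. By Theorem \ref{thm:ES}(i)
and Stokes' theorem, $\Ev_\varphi([\omega])$ is the value at $s=0$ of the entire function
\[
J(s)=\int_X|x|^s\varphi(x_f)\sum_{a\in(\cO_p/\fm)^\times}\varphi_p(a)\;\omega_{t(x_f)\delta_a}(Z^\jj),
\]
where we have written $X$ as
$F_+^\times\backslash(\R_{>0}^q\times\A_f^\times)/\widehat\cO_F^\times$. Insert \eqref{eq:fourier}.
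Since $Z^\jj|t(\xi)^{-1}=\varphi(\xi_f)Z^\jj$, the term indexed by $\xi$ is the translate by $\xi$ of
the term indexed by $1$. For $\mathrm{Re}(s)$ large everything converges absolutely, and we may
unfold. Put $\varphi_s=\varphi|\cdot|^s$ and use $t(x)\delta_a=n(ax_p)t(x\pi_\fm)$ to get
\[
J(s)=\int_{\R_{>0}^q}|y|^s\,\eta(Z^\jj)\ \cdot\sum_{x\in\A_f^\times/\widehat\cO_F^\times}
\varphi_s(x)\,W\big(t(x\pi_\fm)\big)\sum_{a\in(\cO_p/\fm)^\times}\varphi_p(a)\psi(ax_p).
\]

Only the terms $x=\pi_I/(\pi_\fm d)$ with $I$ integral contribute, and for these $W$ takes the value
$\alpha_I/N(I)$. The sum over $a$ is a product of factors indexed by $\fp\mid p$. If $\fp\mid\ff$,
the factor is $0$ when $\fp\mid I$, and is otherwise the sum at $\fp$ that occurs in $\tau(\varphi)$.
If $\fp\nmid\ff$, it is $N(\fp)-1$ when $\fp\mid I$, and $-1$ otherwise. As
$\alpha_{I\fp}=\alpha_I\alpha_\fp$, the sum over $x$ equals
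\[
\varphi_s(\pi_\fm)^{-1}|d|^{-s}\,\tau(\varphi)\prod_{\fp\mid p,\ \fp\nmid\ff}
\big(\alpha_\fp\varphi_s(\pi_\fp)-1\big)\cdot L(\Phi,\varphi,s+1).
\]
The integral over $\R^q_{>0}$ is holomorphic for $\mathrm{Re}(s)>-1$ by Theorem \ref{thm:ES}(iii), and
equals $\Gamma_\jj$ at $s=0$ by Lemma \ref{lem:infinity}. Setting $s=0$ gives the result.
\end{proof}

\section{Overconvergent cohomology and the control theorem}\label{sec:control}

\subsection{Distributions}

Let $\cA_0=L\langle Z_\sigma:\sigma\in\Sigma\rangle$ be the Tate algebra, viewed as a space of
functions on $\cO_p$ through $Z_\sigma=\sigma(z)$. Let $\cA_n$ be the Banach space of functions $f$ on
$\cO_p$ such that $z\mapsto f(a+p^nz)$ lies in $\cA_0$ for all $a\in\cO_p$. The direct limit $\cA$ of
the $\cA_n$ is the space of locally analytic functions on $\cO_p$. Write $\cD_n$ and
$\cD=\varprojlim\cD_n$ for the continuous duals of $\cA_n$ and $\cA$.

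Formula \eqref{eq:action} gives an action of $\Delta$ on $\cA_0$, in which $K_p$ acts by isometries.
It also gives an action on $\cA_n$, since for $\gamma\in\Delta$ we have
$\gamma\mat{p^n}a01\in\mat{p^n}{\gamma(a)}01\Delta$. Thus $\cD_n$ and $\cD$ are left $\Delta$-modules.
The elements of $\Hc^q(\cD)$ are the \emph{overconvergent modular symbols}, and restriction to
$V(L)\subset\cA$ gives the \emph{specialisation map}
\[
\rho:\Hc^\bullet(\cD)\longrightarrow\Hc^\bullet(V^*(L)).
\]

We need two properties of $t(p)$, which sends $f(z)$ to $p^\vv f(pz)$. First, it maps $\cA_{n+1}$ into
$\cA_n$. Second, it is compact on each $\cA_n$, and so on $\cD_n$. Indeed, on $\cA_0$ it multiplies
$Z^\ii$ by $p^{\ii+\vv}$, which tends to $0$, and the general case follows from
$t(p)\mat{p^n}a01=\mat{p^n}{pa}01t(p)$.

\begin{lem}\label{lem:finite}
Suppose that $K$ is small, and let $M$ range over the $L[\Delta]$-modules on which $K\cap F^\times$
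acts trivially. Then $\Hc^\bullet(M)$ is functorially the cohomology of a bounded complex $C(M)$ whose
terms are finite powers of $M$. The operator $U_\fm$ is induced by an endomorphism $\widetilde U_\fm$
of $C(M)$, given by matrices, independent of $M$, whose entries are $\Z$-linear combinations of
elements of $K_pt(\pi_\fm)K_p$.
\end{lem}

\begin{proof}
Let $\overline Y$ be the Borel--Serre compactification \cite{BS}. It is a compact manifold with
boundary, with interior $Y$, and the Hecke correspondences extend to it. So
$\Hc^\bullet(M)=\mathrm H^\bullet(\overline Y,\partial\overline Y;M)$ is the cohomology of
$\mathrm{Hom}_{K_p}(S,M)$, with $U_\fm$ given by \eqref{eq:U}, where $S$ is the relative singular chain
complex of the natural covering of $\overline Y$ with discrete group $K_p/(K\cap F^\times)$. A finite
triangulation of $\overline Y$ gives an equivariant homotopy equivalence between $S$ and a bounded
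complex $S'$ of finite free modules over the integral group ring. Put $C(M)=\mathrm{Hom}_{K_p}(S',M)$,
and transport $U_\fm$ along the equivalence.
\end{proof}

A unit $\xi\in K\cap F^\times$ acts on functions by $\xi^{\kk+2\vv}$, which is a power of its norm. So
the lemma applies to $\cD$, to the $\cD_n$, and to their subquotients.

\subsection{The control theorem}

Put $k_\fp^0=\min_{\sigma\sim\fp}k_\sigma$ and $v_\fp=\sum_{\sigma\sim\fp}v_\sigma$. We say that
$\alpha=(\alpha_\fp)_{\fp\mid p}$, with $\alpha_\fp\in L^\times$, has \emph{small slope} if
\begin{equation}\label{eq:small}
\ord_p(\alpha_\fp)<(k_\fp^0+v_\fp+1)/e_\fp\qquad\text{for all }\fp\mid p .
\end{equation}
If the $U_\fp$ act on a vector space $H$, let $H_\alpha$ be the set of vectors killed by a power of
every $U_\fp-\alpha_\fp$.

\begin{thm}\label{thm:control}
For every $\alpha$ of small slope and every $i$, the map
$\rho:\Hc^i(\cD)_\alpha\to\Hc^i(V^*(L))_\alpha$ is an isomorphism.
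\end{thm}

\begin{proof}
We may assume that $K$ is small, by taking invariants under a finite group at the end. Let
$\alpha_p=\prod_\fp\alpha_\fp^{e_\fp}$ and $T=\widetilde U_{(p)}-\alpha_p$. On cohomology, $T$ is
$\prod_\fp U_\fp^{e_\fp}-\alpha_p$.

\emph{Step 1: exactness.} Let $M$ be a Banach module on which $t(p)$ is compact. Then
$\widetilde U_{(p)}$ is compact on $C(M)$. By the Riesz decomposition \cite[Proposition 12]{Ser},
$C(M)=N\oplus Q$, where $N$ is finite-dimensional, $T$ is nilpotent on $N$, and $T$ is bijective on
$Q$. The summands are the kernel and image of a high power of $T$, so they are respected by all maps
that commute with $T$. In particular they are subcomplexes, and $\Hc^\bullet(M)$ has a decomposition
of the same kind. The finite-dimensional part has $\Hc^\bullet(M)_\alpha$ as a functorial direct
summand. Hence the long exact cohomology sequences of such modules stay exact on taking
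$\alpha$-parts.

\emph{Step 2: from $\cD$ to $\cD_0$.} Write $C(\cD_n)=N_n\oplus Q_n$ as in Step 1. Since $t(p)$ maps
$\cA_{n+1}$ into $\cA_n$, the matrices $\widetilde U_{(p)}$ define a map $C(\cD_n)\to C(\cD_{n+1})$
whose composite with restriction, in either order, is $\widetilde U_{(p)}$. This operator is invertible
on each $N_n$, as $\alpha_p\neq0$. So the restrictions $N_{n+1}\to N_n$ are bijective. Therefore
$C(\cD)=\varprojlim C(\cD_n)\cong N_0\oplus\varprojlim Q_n$, with $T$ bijective on the last term, and
$\Hc^\bullet(\cD)_\alpha\cong\Hc^\bullet(\cD_0)_\alpha$.

\emph{Step 3: from $\cD_0$ to $V^*$.} An element $\mu$ of $\cD_0$ is the same as a bounded family of
moments $\mu(Z^\ii)$. Number the primes above $p$ as $\fp_1,\dots,\fp_m$. Let $M_l\subset\cD_0$ be the
annihilator of those series that have degree at most $k_\sigma$ in $Z_\sigma$ whenever $\sigma$
induces one of $\fp_1,\dots,\fp_l$. The action \eqref{eq:action} preserves this condition in each
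variable separately, so we get closed $\Delta$-submodules
\[
0=M_0\subset M_1\subset\dots\subset M_m\subset\cD_0,\qquad\cD_0/M_m=V^*(L).
\]
Fix $l\geq1$ and put $\fp=\fp_l$. An element of $M_l/M_{l-1}$ is a bounded family of moments in which
every index $\ii$ has $i_\sigma>k_\sigma$ for some $\sigma\sim\fp$. The matrix $t(\pi_\fp)$ multiplies
such a moment by $\prod_{\sigma\sim\fp}\sigma(\pi_\fp)^{i_\sigma+v_\sigma}$, whose valuation is at
least $(k_\fp^0+1+v_\fp)/e_\fp$. As $K_p$ acts by isometries, Lemma \ref{lem:finite} and
\eqref{eq:small} give $\|\widetilde U_\fp\|<|\alpha_\fp|$ on $C(M_l/M_{l-1})$. A geometric series
inverts $\widetilde U_\fp-\alpha_\fp$ on this complex, so $\Hc^\bullet(M_l/M_{l-1})_\alpha=0$. By
Step 1, $\Hc^\bullet(M_m)_\alpha=0$, and so
$\Hc^\bullet(\cD_0)_\alpha\cong\Hc^\bullet(V^*(L))_\alpha$.
\end{proof}

The theorem holds over every finite extension of $L$. Over $\overline L$, the slope $\le(h_\fp)$
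subspace of $H$ is the direct sum of the $H_\alpha$ with $\ord_p(\alpha_\fp)\le h_\fp$ for all $\fp$.
So $\rho$ is an isomorphism on these subspaces when each $h_\fp<(k_\fp^0+v_\fp+1)/e_\fp$, which is the
form of the control theorem in \cite{BW}.

\section{Construction of the distribution and interpolation}\label{sec:dist}

Let $f:\Cl\to L$ be locally analytic. For $x\in\cX$, define $f_x\in\cA$ by
\[
f_x(z)=z^{-\vv}f(xz)\quad\text{if }z\in\cO_p^\times,\qquad f_x(z)=0\quad\text{otherwise}.
\]
This depends only on the connected component of $x$, so it makes sense when $x$ is a simplex. For
$\xi\in F^\times$ and $u\in\widehat\cO_F^\times$ we have $f_{\xi xu}=f_x|t(u_p)$. Hence, if $c$ is a
$\cD$-valued cochain, then $x\mapsto c(t(x))(f_x)$ is an $L$-valued cochain on $X$. It has compact
support because $X\to Y$ is proper, and its formation commutes with the coboundary.

\begin{defn}\label{def:mu}
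For $\Psi=[c]\in\Hc^q(\cD)$, put
\[
\mu_\Psi(f)=\int_Xc\big(t(x)\big)(f_x).
\]
\end{defn}

For a given $c$, the integral is a sum over a finite set of simplices that does not depend on $f$, and
each term is continuous in $f$. So $\mu_\Psi$ is a locally analytic distribution on $\Cl$. It is linear
in $\Psi$ and compatible with enlarging $L$, and it involves no class group representatives or
uniformisers.

\begin{prop}\label{prop:interp}
Suppose that $U_\fp\Psi=\alpha_\fp\Psi$ for all $\fp\mid p$. Let $\varphi$ be critical, and let $\fm$
be as in Definition \ref{def:ev}. Then $\alpha_\fm\,\mu_\Psi(\phip)=\Ev_\varphi(\rho(\Psi))$.
\end{prop}

\begin{proof}
The class $\alpha_\fm\Psi$ is represented by $U_\fm c$. Every prime above $p$ divides $\fm$, so
$f_x|\delta_a=0$ unless $a$ is a unit. Thus \eqref{eq:U} gives
\begin{equation}\label{eq:key}
\alpha_\fm\,\mu_\Psi(f)=\int_X\ \sum_{a\in(\cO_p/\fm)^\times}c\big(t(x)\delta_a\big)(f_x|\delta_a).
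\end{equation}
Enlarge $L$ and take $f=\phip$. On the units, $f_x(z)=\varphi^\flat(x)\varphi_p(z)\,x_p^{\jj+\vv}z^\jj$.
As $\varphi_p$ is constant on $a+\pi_\fm\cO_p$, we find that
\[
f_x|\delta_a=\varphi^\flat(x)\,\varphi_p(a)\cdot\big(Z^\jj|t(x_p)\delta_a\big),
\]
which lies in $V(L)$. Let $b(g)=g_p\,\rho(c(g))$, as in \eqref{eq:rational}. The summand in
\eqref{eq:key} is then $\varphi^\flat(x)\varphi_p(a)\,b(t(x)\delta_a)(Z^\jj)$, and the integral is
$\Ev_\varphi([b])$.
\end{proof}

\section{Main result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $F$ be a number field and $p$ a prime. Let $\Phi$ be a cuspidal eigenform over $F$ of weight
$(\kk,\vv)$ and level $\fn$ divisible by $p$, whose eigenvalues $\alpha_\fp$ satisfy \eqref{eq:small}.
Let $\theta\in\Hc^q(V^*(L))$ be its modular symbol.
\begin{itemize}
\item[(i)] There is a unique $\Psi\in\Hc^q(\cD)$ with $\rho(\Psi)=\theta$ and
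$U_\fp\Psi=\alpha_\fp\Psi$ for all $\fp\mid p$. It is an eigenclass for all the Hecke operators.
\item[(ii)] For every Hecke character $\varphi$ of conductor $\ff\mid p^\infty$ and infinity type
$\jj+\vv$ with $0\le\jj\le\kk$, the distribution $\mu_\Psi$ on $\Cl$ satisfies
\[
\mu_\Psi(\phip)=\frac{\mathcal{G}(\varphi)}{\alpha_\ff}
\prod_{\fp\mid p,\ \fp\nmid\ff}\Big(1-\frac{1}{\alpha_\fp\varphi(\fp)}\Big)\cdot
\frac{\Lambda(\Phi,\varphi)}{\Omega^{\varepsilon_\varphi}} .
\]
\end{itemize}
\end{thm}

\begin{proof}
The class $\theta$ is a Hecke eigenvector in $\Hc^q(V^*(L))_\alpha$. The isomorphism of Theorem
\ref{thm:control} commutes with all the Hecke operators, which gives (i). For (ii), combine
Proposition \ref{prop:interp} with Theorem \ref{thm:integral}, and divide by
$\alpha_\fm=\alpha_\ff\prod_{\fp\mid p,\,\fp\nmid\ff}\alpha_\fp$.
\end{proof}

\section{Remarks on normalisations}\label{sec:compare}

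We finish by recovering the distributions of \cite{BW} from $\mu_\Psi$. Let $\fm\mid p^\infty$ be
divisible by every prime above $p$. Define $X_\fm$ and $\int_{X_\fm}$ as in Section \ref{sec:cycle},
with $\widehat\cO_F^\times$ replaced by its subgroup of elements congruent to $1$ modulo $\fm$. The
recipe of \cite{BW} pulls $\Psi$ back along $x\mapsto t(x/\pi_\fm)\delta_1$, twists the coefficients by
$\delta_1$, and integrates. In our conventions it gives
\[
\mu_\Psi^\fm(f)=\int_{X_\fm}c\big(t(x/\pi_\fm)\delta_1\big)(f_x|\delta_1).
\]

\begin{prop}
We have $\alpha_\fm^{-1}\mu_\Psi^\fm(f)=\mu_\Psi\big(f(\pi_\fm\,\cdot\,)\big)$.
\end{prop}

\begin{proof}
Equation \eqref{eq:key} holds for any such $\fm$ and any $f$. As $\delta_at(a)=t(a)\delta_1$, its
summand is $c(t(xa)\delta_1)(f_{xa}|\delta_1)$. So
$\alpha_\fm\mu_\Psi(f)=\int_{X_\fm}c(t(x)\delta_1)(f_x|\delta_1)$. Apply this to $f(\pi_\fm\,\cdot\,)$
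and replace $x$ by $x/\pi_\fm$.
\end{proof}

In \cite{BW} the value at $\varphi$ is computed with $\fm$ as in Definition \ref{def:ev}. For this
$\fm$, the proposition and Theorem \ref{thm:main} give
\[
\alpha_\fm^{-1}\mu_\Psi^\fm(\phip)=
\frac{\tau(\varphi)\,\pi_\ff^{\jj+\vv}}{\alpha_\ff\,\Omega^{\varepsilon_\varphi}}
\prod_{\fp\mid p,\ \fp\nmid\ff}\phip(\pi_\fp)\Big(1-\frac1{\alpha_\fp\varphi(\fp)}\Big)
\cdot\Lambda(\Phi,\varphi).
\]
The formula printed in \cite{BW} is this one multiplied by the constant
$\pm2^{-r_2}|\mathrm{disc}(F)|$, which can be absorbed in the periods, and by
$\prod_{\sigma\text{ real}}(-1)^{j_\sigma}$. This leaves two points on which our account differs.

First, $\alpha_\fm^{-1}\mu_\Psi^\fm$ is stated in \cite{BW} to be independent of $\fm$. By the
proposition, this is true once the translation by $\pi_\fm$ has been undone, and doing so also removes
the dependence on uniformisers. The translation is trivial for $F=\Q$ and $\pi_p=p$. In general it has
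to be there, since $U_\fp$ moves the components of $Y$ by the narrow class of $\fp$, whereas the
projection $X_{\fm\fp}\to X_\fm$ does not. The terms $\phip(\pi_\fp)$ are likewise absent from the
later formula of \cite[Theorem A]{Wil23}.

Second, the sign $\prod_{\sigma\text{ real}}(-1)^{j_\sigma}$ is trivial if $F$ is totally imaginary.
Otherwise $j_\sigma+v_\sigma$ is independent of $\sigma$ \cite{Wei}, and the relation $\varphi(-1)=1$
shows that the sign is $\varphi_p(-1)$ times a sign depending only on $\vv$ and $\varepsilon_\varphi$.
The latter can be absorbed in $\Omega^{\varepsilon_\varphi}$, and $\varphi_p(-1)\tau(\varphi)$ is the
Gauss sum for $\psi^{-1}$. So the printed sign is the correct one when the Gauss sum is formed with
$\psi^{-1}$ in place of $\psi$.

\end{document}
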